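# The Boltzmann equation in an expanding ball: general expansion laws, large amplitudes and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin and Zhao proved global stability of a Maxwellian, and the density law $\rho\asymp R^{-3}$, for hard spheres in a specularly reflecting ball of radius $R(t)=(1+h^2t^2)^{1/2}$. We prove global stability for every nondecreasing radius such that $R^3R''$ has small total variation. The result holds for all cutoff hard potentials and for data of arbitrary amplitude that are close to the Maxwellian in $L^1$. All these solutions relax to Maxwellians if and only if $\int^\infty R^{-3-\gamma}dt=\infty$. For $R=(1+h^2t^2)^{p/2}$ with $h$ small, the density law holds exactly when $p\le 1/2$ or $p=1$. The main tool is an $L^1$–$L^\infty$ estimate that is uniform in the number of wall reflections between two collisions.

## 1. Introduction

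### 1.1 The problem

Let $R\in C^3([0,\infty))$ be nondecreasing with $R(0)=1$, and let $0<\kappa_0\le1$ be the inverse Knudsen number. We study
$$
\begin{aligned}
&\partial_tf+\xi\cdot\nabla_xf=\kappa_0Q(f,f), && |x|<R(t),\ \xi\in\mathbb R^3,\\
&f(t,x,\xi)=f\big(t,x,\xi-2(\xi\cdot n-R')n\big), && x=R(t)n,\ n\in\mathbb S^2 .
\end{aligned}\tag{1.1}
$$
The density is $\rho=\int f\,d\xi$. The collision operator is $Q(F,G)=Q_+(F,G)-F\nu[G]$, where
$$
Q_+(F,G)=\iint B\,F(v')G(v_*')\,d\omega\,dv_*,\qquad \nu[G]=\iint B\,G(v_*)\,d\omega\,dv_*,
$$
$v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. We assume
$$
B=|v-v_*|^\gamma B_0\Big(\frac{|(v-v_*)\cdot\omega|}{|v-v_*|}\Big),\qquad 0\le\gamma\le1,\qquad 0<B_0(z)\le Cz\quad(0<z\le1).
$$
Hard spheres correspond to $\gamma=1$ and $B_0(z)=z$.

Extending the change of variables of [YZ], put
$$
\tau=\int_0^tR^{-2},\qquad y=x/R,\qquad v=R\xi-R'x,\qquad F(\tau,y,v)=f(t,x,\xi).
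$$
Then $\tau$ ranges over $[0,T)$ with $T=\int_0^\infty R^{-2}\le\infty$. Problem (1.1) becomes
$$
DF:=(\partial_\tau+v\cdot\nabla_y-a\,y\cdot\nabla_v)F=\kappa\,Q(F,F),\qquad a=R^3R'',\quad \kappa=\kappa_0R^{-1-\gamma},\tag{1.2}
$$
in the unit ball $\Omega$, with ordinary specular reflection. Also $R^3\rho=\int F\,dv$. We regard $a$ and $\kappa$ as functions of $\tau$ and set
$$
\sigma(\tau)=\int_0^\tau\kappa=\kappa_0\int_0^tR^{-3-\gamma},\qquad \delta(\tau)=\int_\tau^T|a'|,\qquad\delta_0=\delta(0).
$$
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
$$
E=\tfrac12|v|^2+\tfrac12a(\tau)|y|^2,\quad \chi=(1,E,y\times v),\quad M=(2\pi)^{-3/2}e^{-E},\quad M_q=Me^{q\cdot\chi}\quad(q\in\mathbb R^5).
$$
Fix $\beta>3/2$ and write
$$
W=\langle v\rangle^\beta e^{|v|^2/4},\qquad \|G\|=\|WG\|_{L^\infty}.
$$
The equation $DG=H$ means that $G$ is absolutely continuous along almost every reflected trajectory, with derivative $H$. This includes the boundary condition. A *solution* is a function $F\ge0$ that satisfies (1.2) in this sense and has $\|F(\tau)\|$ locally bounded.

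### 1.2 Previous results

Yin and Zhao [YZ] treat hard spheres with $\kappa_0=1$ and $R=(1+h^2t^2)^{1/2}$. In this case $a\equiv h^2$, the Maxwellian $M$ is an exact solution, and $T=\pi/2h$ is finite. Assuming that $\|F_0-M\|$ is small and $\iint\chi(F_0-M)=0$, they obtain a global solution with
$$
\|F(\tau)-M\|\le Ce^{-\lambda\tau}\|F_0-M\|.
$$
For small $h$ they deduce $\rho\asymp R^{-3}$. They also remark on linear expansion.

In fixed convex domains with specular reflection, stability is due to Guo [G1] for analytic boundaries. Kim and Lee [KL] treat $C^3$ boundaries and allow small external potentials. Large amplitudes with small relative entropy were treated by Duan, Ko and Lee [DKL], following [DHWY, DW]. Large static potentials with diffuse reflection are treated in [KiL]. In all these works the Knudsen number is fixed.

The moving-wall results [DZ, CDL] concern small displacements of the wall of a slab. For the massless relativistic equation on an expanding torus, Strain, Taylor and Velozo Ruiz [STV] found a dissipation threshold in the expansion rate. That problem has exact equilibria and no wall. Scattering near Maxwellians of small mass in the whole space is proved in [BGGL].

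To my knowledge, no global stability result was known for (1.1) with unbounded sublinear $R$.

### 1.3 New results

**Theorem 1 (global stability).** Fix $B$, $\beta$ and $\Lambda\ge1$. There are constants $\lambda,C>0$, and for every $A\ge1$ constants $\varepsilon_A,C_A>0$, all independent of $R$ and $\kappa_0$, with the following property. Suppose that $|a|\le\Lambda$, $F_0\ge0$, and
$$
\|F_0-M(0)\|\le A,\qquad \|F_0-M(0)\|_{L^1}+\delta_0\le\varepsilon_A .\tag{1.3}
$$
Then (1.2) has a unique solution on $[0,T)$ with datum $F_0$. There is $q\in\mathbb R^5$, with $|q|\le C(\|F_0-M(0)\|+\delta_0)$, such that
$$
\|F(\tau)-M_q(\tau)\|\le C_A\Big(e^{-\lambda\sigma(\tau)}\|F_0-M(0)\|+\sup_{0\le s\le\tau}e^{-\lambda(\sigma(\tau)-\sigma(s))}\delta(s)\Big).\tag{1.4}
$$
If $a$ is constant and $\iint\chi(F_0-M)=0$, then $q=0$.

The density satisfies $\rho\le C_AR^{-3}$ at all times. The lower bound $\rho\ge C^{-1}R^{-3}$ holds whenever $\sigma\ge C_A$. It holds at all times if $\|F_0-M(0)\|+\delta_0\le C^{-1}$.

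In the setting of [YZ] we have $\delta\equiv0$ and $\sigma(\tau)=\int_0^\tau\cos^2(hs)\,ds\ge\tau/2$. Theorem 1 therefore contains their existence, uniqueness and decay statements. We do not discuss their additional assertion on continuity. Theorem 1 also allows initial vacuum regions. For $R\equiv1$ it gives stability uniformly for all Knudsen numbers $\ge1$.

**Theorem 2 (relaxation or freeze-out).** Let $\sigma_\infty=\kappa_0\int_0^\infty R^{-3-\gamma}dt$, and consider the solutions of Theorem 1.

1. If $\sigma_\infty=\infty$, then $\|F(\tau)-M_q(\tau)\|\to0$ as $\tau\to T$.
2. If $\sigma_\infty<\infty$, there is $F_+$ with $DF_+=0$ and
$$\|\langle v\rangle^{-1}(F-F_+)(\tau)\|\le C_A(\sigma_\infty-\sigma(\tau)).$$
Two distinct solutions satisfy $\inf_\tau\|F_1(\tau)-F_2(\tau)\|_{L^1}>0$. Hence at most one solution is asymptotic to any given $M_q$. If $a$ is constant, that solution can only be $M_q$ itself.

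In particular, in the setting of [YZ] no non-Maxwellian solution converges to any $M_q$.

**Theorem 3 (failure of the density law).** Suppose that $T<\infty$, and that $(T-\tau)^2a(\tau)$ has bounded variation on $[0,T)$ and a nonzero limit at $T$. Then every global solution $F\not\equiv0$, of any size, satisfies
$$
\limsup_{t\to\infty}R^3\operatorname*{ess\,sup}_x\rho=\infty,\qquad \liminf_{t\to\infty}R^3\operatorname*{ess\,inf}_x\rho=0 .
$$

**Corollary 4 (power laws).** Let $\kappa_0=1$ and $R=(1+h^2t^2)^{p/2}$, with $p\ge0$ and $h>0$. In (a) and (b), assume that $f_0\ge0$ and that $h$ and $\|f_0-\mu\|$ are sufficiently small.

**(a)** If $p\le1/(3+\gamma)$, the solution is global and $|R^3\rho-1|\le C(\|f_0-\mu\|+h^2)$. For some $\mathcal M=\mu\exp\big(q\cdot(1,\tfrac12|v|^2,y\times v)\big)$,
$$
\|F-\mathcal M\|\le C\big(e^{-\lambda\sigma}\|f_0-\mu\|+h^2(1+ht)^{4p-2}\big).
$$
For $p>0$ this rate is attained by every such solution: $\limsup_{t\to\infty} t^{2-4p}\|F-\mathcal M\|>0$.

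**(b)** If $1/(3+\gamma)<p\le1/2$ or $p=1$, the solution is global and obeys the same density estimate. The gas freezes out in the sense of Theorem 2(2).

**(c)** For every other $p$ and every $h>0$, no nonzero global solution satisfies either of the bounds $\rho\le CR^{-3}$ and $\rho\ge cR^{-3}$ for all time.

The case treated in [YZ] is thus the isolated point $p=1$. In case (c) we do not decide whether solutions are global.

### 1.4 Method

When $R\to\infty$ we have $\kappa\to0$, and a particle hits the wall about $1/\kappa$ times between collisions. The Jacobian estimates of [G1, KL, YZ] depend on the number of reflections. We keep Guo's iterated Duhamel scheme but never differentiate a reflected trajectory.

Instead, we use the fact that rotations about two successive collision points spread the position over a whole sphere. This sphere sweeps out a hypersurface in space-time, on which Liouville's theorem gives a trace estimate (Section 3).

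The use of entropy together with $L^\infty$ estimates comes from [G2, DHWY]. The use of a space-time inequality in negative norms in Section 5 is in the spirit of [AAMN].

## 2. Preliminaries

In Sections 2–5 we use only that
$$
\kappa\text{ is nonincreasing},\qquad0<\kappa\le1,\qquad|a|\le\Lambda,\qquad\delta_0\le1.\tag{2.1}
$$
These conditions persist if the initial time is moved forward. Constants depend only on $B,\beta,\Lambda$ and on the parameters indicated.

### 2.1 Trajectories

Let $Z(s)=(Y,V)(s;\tau,y,v)$ solve $\dot Y=V$, $\dot V=-aY$, with specular reflection and $Z(\tau)=(y,v)$. Call a trajectory *regular* if it meets the wall only transversally, and only finitely often in each compact time interval.

Almost every trajectory is regular, and the flow preserves $dy\,dv$. The usual argument for billiards applies. The free flow is Hamiltonian, and transversal reflections preserve the flux measure $|v\cdot y|\,dS\,dv\,d\tau$. The grazing set $\{(\tau,y,v):|y|=1,\ y\cdot v=0\}$ is five-dimensional, so the initial points that reach it after finitely many transversal reflections form a null set. Finally, the number of reflections in bounded time, integrated over a bounded set of initial points, is at most the flux measure of a bounded set. It is therefore finite almost everywhere.

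Along trajectories $Y\times V$ is constant, and $DE=\frac12a'|y|^2$. Hence, for all $s$,
$$
|E(s,Z(s))-E(\tau,y,v)|\le\delta_0/2,\qquad \big||V(s)|^2-|v|^2\big|\le C,\qquad W(V(s))\asymp W(v).\tag{2.2}
$$
Let $\phi$ be a smooth function of polynomial growth that is invariant under reflection at the wall. Integration along trajectories gives
$$
\frac d{d\tau}\iint G\phi=\iint(\phi\,DG+G\,D\phi).\tag{2.3}
$$
In particular, solutions conserve mass and angular momentum, and
$$
\Big|\frac d{d\tau}\iint EF\Big|\le\frac12|a'|\iint F.\tag{2.4}
$$

### 2.2 Collision estimates

Write $\bar g=\int g\,\mu\,dv$.

**Lemma 5.** For functions $G,H$ of $v$ and every $\eta>0$:

**(a)** $\|Q_+(G,H)\|\le C\|G\|\|H\|$. The same holds with $W$ replaced by $W_1=\langle v\rangle^\beta e^{|v|^2/8}$.

**(b)** $\|Q_+(G,H)\|+\|Q_+(H,G)\|\le\|H\|\big(\eta\|G\|+C_\eta\overline{W|G|}\big)$, and $\int\langle v\rangle|G|\,dv\le\eta\|G\|+C_\eta\overline{W|G|}$.

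**(c)** $\int\langle v\rangle^{-\gamma}Q_+(G,H)^2\mu^{-1}\le C\int G^2\mu^{-1}\int H^2\mu^{-1}$.

*Proof.* We may assume $G,H\ge0$ and $B_0(z)=z$. Under the measure $B_0\,d\omega$, the points $v',v_*'$ are then antipodal and uniformly distributed on the sphere with diameter $[v,v_*]$. In particular $Q_+$ is symmetric.

A ball of radius $l$ contains a fraction at most $Cl^2/r^2$ of any sphere of radius $r$. Summing over dyadic $l$ gives
$$
\int B\,\big(\langle v'\rangle^{-3/2}+\langle v_*'\rangle^{-3/2}\big)d\omega\le C\langle v-v_*\rangle^{-1/2}.\tag{2.5}
$$
Conservation of energy gives
$$
\frac{W(v)}{W(v')W(v_*')}\le Ce^{-|v_*|^2/4}\big(\langle v'\rangle^{-\beta}+\langle v_*'\rangle^{-\beta}\big).
$$
Therefore $WQ_+(G,H)\le C\langle v\rangle^{-1/2}\|G\|\|H\|$, and likewise for $W_1$. This proves (a). It also proves the first bound in (b) in the region $|v|\ge N$, for $N=N(\eta)$ large.

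For $|v|\le N$, write $v_*=v+r\omega+z$ with $z\perp\omega$. Then $v'=v+r\omega$ and $B\le|r|^\gamma$. Integrating in $z$,
$$
WQ_+(G,H)\le C\|H\|\int_{\mathbb S^2}\int_{\mathbb R}|r|^\gamma e^{-(r+v\cdot\omega)^2/4}(WG)(v+r\omega)\,dr\,d\omega .
$$
For $L$ large, the regions $|r|<1/L$ and $|r|>L$ contribute at most $\frac\eta2\|G\|\|H\|$. The rest is at most $C_{N,L}\|H\|\overline{WG}$. The second bound in (b) follows by splitting at large $|v|$.

For (c), put $g=G/\sqrt\mu$ and $\tilde g=H/\sqrt\mu$. By Cauchy–Schwarz,
$$
Q_+(G,H)^2\mu^{-1}\le C\langle v\rangle^\gamma\iint B\sqrt{\mu(v_*)}\,g(v')^2\tilde g(v_*')^2\,d\omega\,dv_*.
$$
Divide by $\langle v\rangle^\gamma$, integrate in $v$, exchange primed and unprimed variables, and use (2.5). ∎

For $|q|\le1/8$, the difference $G=F-M_q$ satisfies
$$
DG+\kappa\nu[F]G=\kappa S-DM_q,\qquad S=Q_+(F,G)+Q_+(G,M_q)-M_q\nu[G].\tag{2.6}
$$
Here $\|DM_q\|\le C|a'|$, $\|\langle v\rangle M_q\|\le C$ and $\|\langle v\rangle(M_q-M)\|\le C|q|$.

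Since $F\ge0$, we have $\nu[F]\ge c\int\min(1,|v-v_*|^\gamma)F(v_*)\,dv_*$. We may therefore fix $\lambda_0\in(0,1]$ such that
$$
\nu[F]\ge3\lambda_0-C\int|F-M|\,dv.\tag{2.7}
$$

### 2.3 Local theory and entropy

**Lemma 6.** Solutions are unique. If $F(\tau_0)\ge0$ and $\|F(\tau_0)\|\le K$, a solution exists on $[\tau_0,\tau_0+c_K]\cap[0,T)$, and there $\|F\|\le C_1K$.

*Proof.* Iterate
$$DF^{n+1}+\kappa\nu[F^n]F^{n+1}=\kappa Q_+(F^n,F^n),$$
starting from $F^0=0$. By (2.2) and Lemma 5(a), the bounds $0\le F^n\le C_1K/W$ persist for a time $c_K$. Moreover $W_1|\nu[H]|F^n\le CK\|W_1H\|_{L^\infty}$. After decreasing $c_K$, the iteration is thus a contraction in the supremum norm with weight $W_1$. The same difference estimate gives uniqueness. ∎

**Lemma 7.** If $\|F_0-M(0)\|_{L^1}\le1$, then as long as the solution exists,
$$
\|F(\tau)-M(\tau)\|_{L^1}^2\le C\iint\frac{(F_0-M(0))^2}{M(0)}+C\delta_0 .
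$$
Under (1.3), the right side tends to $0$ as $\varepsilon_A\to0$ with $A$ fixed.

*Proof.* Put $F_\epsilon=F+\epsilon M$. On compact time intervals, with constants depending on the solution,
$$
|\log F_\epsilon|\le C(1+|\log\epsilon|)\langle v\rangle^2,\qquad|DF_\epsilon-\kappa Q(F_\epsilon,F_\epsilon)|\le C\epsilon\langle v\rangle/W.
$$
Since $\int Q(F_\epsilon,F_\epsilon)\log F_\epsilon\,dv\le0$, letting $\epsilon\to0$ shows that $\iint F\log F$ is nonincreasing.

By (2.4), the relative entropy $\mathcal H=\iint(F\log(F/M)-F+M)$ then satisfies $\mathcal H(\tau)\le\mathcal H(0)+C\delta_0$. The estimate follows from Cauchy–Schwarz and
$$
(\sqrt F-\sqrt M)^2\le F\log(F/M)-F+M\le(F-M)^2/M .
$$
Finally, splitting at $|v|=N$ bounds the initial integral by $C_NA\varepsilon_A+CA^2N^{3-2\beta}$. ∎

## 3. An estimate uniform in the number of reflections

Define
$$
k(\tau,s)=\lambda_0\kappa(s)e^{-\lambda_0(\sigma(\tau)-\sigma(s))},\qquad
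\mathcal Tg(\tau,y)=\int\mu(v)\int_0^\tau k(\tau,s)\,g\big(s,Y(s;\tau,y,v)\big)\,ds\,dv,
$$
where only velocities giving regular trajectories are included. The operator $\mathcal T$ is positive and $\mathcal T1\le1$. Since the flow preserves measure, $\mathcal T$ respects equality almost everywhere.

Throughout this section, $I$ denotes a time interval of length at most $1$. Since $\kappa$ is nonincreasing, $k(\tau,s)\le e^2k(\tau,s')$ whenever $s-2\le s'\le s$. So the supremum of $k(\tau,\cdot)$ over $[n,n+1]\cap[0,\tau]$ is at most $e^2$ times its integral over $[n-1,n]$. Also $k\le1$. Consequently
$$
\int_0^\tau k(\tau,s)\varphi(s)\,ds\le(1+e^2)\sup_{I\subset[0,\tau]}\int_I\varphi\qquad\text{for all }\varphi\ge0.\tag{3.1}
$$

**Proposition 8.** For every $\eta>0$ there are $\delta_\eta,C_\eta>0$ with the following property. Assume (2.1), $\delta_0\le\delta_\eta$ and $\tau_*<T$. Let $U\ge0$ be bounded on $[0,\tau_*]\times\Omega\times\mathbb R^3$, with $|DU|\le\psi(\tau)\langle v\rangle$. Then, on $[0,\tau_*]$,
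$$
\|\mathcal T^3\bar U\|_{L^\infty}\le\eta\Big(\|U\|_{L^\infty}+\sup_I\int_I\psi\Big)+C_\eta\sup_\tau\iint U\mu\,dy\,dv .
$$

*Proof.* Choose a Borel representative of $U$ and set it equal to zero on a null set of whole trajectories. We may then assume that $U$ vanishes off the regular trajectories and that the hypotheses hold along every regular trajectory. In Steps 1–3, $g$ is any Borel function with $0\le g\le1$.

**Step 1: little time is spent near the centre.** We claim that if $\delta_0$ and $r_0$ are small enough in terms of $\eta$, then
$$
\mathcal T\mathbf 1_{\{|y|<r_0\}}\le\eta\quad\text{everywhere}.\tag{3.2}
$$
Fix $(\tau,y)$ and $\epsilon\in(0,1)$. Discard the velocities with $|v|>1/\epsilon$ or $|E(\tau,y,v)|\le\epsilon$. They have $\mu$-measure $O(\epsilon)$, because the law of $|v|^2$ has a bounded density. If $\delta_0\le\epsilon$, the remaining trajectories satisfy $|E|\ge\epsilon/2$ at all times.

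Let $r_0\le1/2$ and $\Lambda r_0^2\le\epsilon/2$. If $|Y(s_0)|<r_0$, then $|V(s_0)|^2\ge\epsilon/2$. For $|s-s_0|\le\ell$, with $\ell=\ell(\epsilon)$ small, there is no reflection, and the component of $Y$ along $V(s_0)$ increases at rate at least $\sqrt\epsilon/4$.

The time spent in $\{|y|<r_0\}$ during any $I$ is therefore at most $C_\epsilon r_0$. By (3.1), the left side of (3.2) is at most $C\epsilon+C_\epsilon r_0$. This proves the claim.

**Step 2: good flights.** Let $\mathcal R_N$ be the class of continuous, piecewise $C^1$ curves $r:I\to[1/N,1]$ such that $r=1$ only finitely often, $|\dot r|\le N$, and $\dot r$ has total variation at most $N$. Put
$$
[g]_N=\sup_{I,\ r\in\mathcal R_N}\int_I\int_{\mathbb S^2}g(s,r(s)\omega)\,d\omega\,ds .
$$

Suppose $|y|\ge r_0$. For $L=L(r_0,\eta)$ large, all velocities outside a set of $\mu$-measure $\eta/2$ satisfy
$$
|v|\le L,\qquad|y\times v|\ge1/L.\tag{3.3}
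$$
Consider a regular trajectory satisfying (3.3), and let $r(s)=|Y(s)|$. By (2.2) and conservation of angular momentum, $r\ge r_1$ for some $r_1=r_1(L)>0$.

Between reflections, $\ddot r=|y\times v|^2r^{-3}-ar\le C_L$. At reflections, $\dot r$ jumps downwards. Thus $\dot r-C_Ls$ is nonincreasing, while $\dot r$ is bounded. Hence $r|_I\in\mathcal R_N$ for some $N=N(L)$, however many reflections occur.

The trajectory lies in a plane, and its polar angle increases at the rate $|y\times v|/r^2\in[1/L,C_L]$. Let $\theta(s)\in[0,\pi]$ be the angle between $y$ and $Y(s)$. The set $\{s\in I:\sin\theta(s)<\zeta\}$ then has measure at most $C_L\zeta$.

Call $(s,v)$ *good* if the trajectory is regular, (3.3) holds and $\sin\theta(s)\ge\zeta$. Let $\mathcal T'$ be $\mathcal T$ restricted to good pairs. By (3.1), for $\zeta$ small,
$$
\mathcal Tg\le\eta+\mathcal T'g\quad\text{on }\{|y|\ge r_0\}.
$$
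The operator $\mathcal T'$ evaluates $g$ only on $\{|y|\ge r_1\}$. Repeat the construction with $r_1$ in place of $r_0$, and call the resulting operator $\mathcal T''$. Together with (3.2), this gives
$$
\mathcal T^3g\le3\eta+\sup\mathcal T'\mathcal T''g.\tag{3.4}
$$

**Step 3: two rotations fill the sphere.** For a function $\varphi$ on $\mathbb S^2$, let $\mathcal C_\theta\varphi(\omega)$ be its mean over the circle $\{\omega':\omega\cdot\omega'=\cos\theta\}$.

The flow, the measure $\mu\,dv$ and the notion of a good pair are rotation invariant. Averaging over all rotations that take $e_1$ to $\omega$, we get
$$
\mathcal T'g(\tau,\varrho\omega)=\iint_{\rm good}\mu(v)k(\tau,s)\;\mathcal C_{\theta(s)}\big[g(s,r(s)\,\cdot)\big](\omega)\,ds\,dv .
$$
Here $r(s)$, $\theta(s)$ and the good set are those of the trajectory through $(\tau,\varrho e_1,v)$. In particular they do not depend on $\omega$. The same formula holds for $\mathcal T''$. Hence $\mathcal T'\mathcal T''g(\tau,\varrho\omega)$ is the integral of
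$$
\mathcal C_{\theta_1}\mathcal C_{\theta_2}\big[g(s_2,\tilde r(s_2)\,\cdot)\big](\omega)
$$
over good pairs, against $\mu(v_1)k(\tau,s_1)\mu(v_2)k(s_1,s_2)$. The curve $\tilde r$ is the radius of the second flight.

By the spherical law of cosines,
$$
\mathcal C_{\theta_1}\mathcal C_{\theta_2}=\frac1\pi\int_0^\pi\mathcal C_{\Theta(\alpha)}\,d\alpha,\qquad\cos\Theta=\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2\cos\alpha .
$$
Discard the $\alpha$ within $\eta$ of $0$ or $\pi$, and use $\cos\Theta$ as the variable on the rest. For $0\le\varphi\le1$ and $\eta\le1$ this yields
$$
\mathcal C_{\theta_1}\mathcal C_{\theta_2}\varphi\le\eta+\frac{C}{\eta\sin\theta_1\sin\theta_2}\int_{\mathbb S^2}\varphi .
$$
Both sines are bounded below on good pairs. Applying (3.1) to the $s_2$-integral, we conclude that for some $N=N(\eta)$,
$$
\mathcal T^3g\le4\eta+C_\eta[g]_N.\tag{3.5}
$$

**Step 4: the trace on a moving sphere.** Fix $r\in\mathcal R_N$ and $\epsilon\in(0,1)$. Let $\ell$ be small in terms of $\epsilon$ and $N$. Divide $I$ into at most $\lceil1/\ell\rceil$ intervals $J=[s_-,s_+]$ of length at most $\ell$.

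Discard the intervals on which $\dot r$ oscillates by more than $\epsilon$. Their total length is at most $N\ell/\epsilon$. On each remaining $J$, choose $c_J$ with $|\dot r-c_J|\le\epsilon$. For each $\omega$, discard the velocities that violate one of
$$
|v|\le1/\epsilon,\qquad|v\cdot\omega|\ge3\epsilon,\qquad|v\cdot\omega-c_J|\ge3\epsilon .
$$
They have $\mu$-measure $O(\epsilon)$.

Consider the remaining $(s,\omega,v)$ with $v\cdot\omega\ge3\epsilon$, and follow the trajectory from $(s,r(s)\omega,v)$ backwards to time $s_-$. Since $\ell$ is small, the velocity and the radial velocity change by at most $\epsilon$. The trajectory therefore moves away from the wall and is not reflected.

Moreover, $|Y|-r$ is strictly monotone along this piece of trajectory, so it vanishes only at time $s$. Hence the map
$$
(s,\omega,v)\longmapsto Z(s_-;s,r(s)\omega,v)
$$
is injective on the set under consideration. Since the free flow has determinant one, the Jacobian of this map is $r(s)^2|v\cdot\omega-\dot r(s)|\ge2\epsilon/N^2$. Also
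$$
U(s,r(s)\omega,v)\le U(s_-,Z(s_-))+C\epsilon^{-1}\int_J\psi .
$$
Thus the integral of $U\mu$ over these $(s,\omega,v)$ is at most
$$
C_{\epsilon,N}\iint U(s_-)\mu\,dy\,dv+C\ell\epsilon^{-1}\int_J\psi .
$$
For $v\cdot\omega\le-3\epsilon$, follow the trajectory forwards to $s_+$ instead. Summing over $J$,
$$
[\bar U]_N\le C\Big(\epsilon+\frac{N\ell}\epsilon\Big)\|U\|_{L^\infty}+\frac{C\ell}\epsilon\sup_I\int_I\psi+C_{\epsilon,N,\ell}\sup_\tau\iint U\mu .
$$
Insert this into (3.5) with $g=\bar U/\|U\|_{L^\infty}$. Choose $\epsilon$ small, then $\ell$ small, and rename $\eta$. ∎

## 4. Global existence

**Proposition 9.** For each $A\ge1$ there is $A_*$ with the following property. Let $\eta_0\in(0,1]$, and let $\varepsilon_A$ in (1.3) be small enough in terms of $A$ and $\eta_0$. Then the solution is global and
$$
\|F(\tau)-M(\tau)\|\le A_*e^{-\lambda_0\sigma(\tau)}+\eta_0.\tag{4.1}
$$

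*Proof.* Put $G=F-M$ and $u=W|G|$. Assume first that $u\le K$ on $[0,\tau_*]$, where $K\ge1$. We prove (4.1) on this interval when $\varepsilon_A$ is small in terms of $A,\eta_0,K$. The constant $A_*$ will not depend on $K$.

Starting from $A_0=0$, we define constants $A_j$ inductively, and set
$$
m_j(\tau)=A_je^{-\lambda_0\sigma(\tau)},\qquad e_j(\tau,y)=\overline{(u-m_j)_+}.
$$
Split $u=\min(u,m_j)+(u-m_j)_+$. Both pieces are at most $K$. In (2.6) with $q=0$ and in (2.7), apply Lemma 5(b) to every term that contains the second piece. Bound the other terms using $\min(u,m_j)\le m_j$ and Lemma 5(a). For every $\eta>0$ we get
$$
W\,D|G|\le\kappa\Big[(-2\lambda_0+Cm_j)u+C(m_j+m_j^2)+\eta+C_{\eta,K}e_j\Big]+C|a'|,
$$
with $C$ independent of $K$.

Integrate along a trajectory, using (2.2) and $\int\kappa m_j\le A_j/\lambda_0$. With
$$
A_{j+1}=Ce^{CA_j}(A+A_j+A_j^2),
$$
and after renaming $\eta$, we obtain
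$$
u(\tau,y,v)\le m_{j+1}(\tau)+\eta+C_{\eta,K,A_j}\Big(\delta_0+\int_0^\tau k(\tau,s)e_j(s,Y(s))\,ds\Big).\tag{4.2}
$$
It follows that
$$e_{j+1}\le\eta+C_{\eta,K,A_j}(\delta_0+\mathcal Te_j).$$
Use (4.2) with $j=3$, and then this recursion with $j=2,1,0$. At each stage choose $\eta$ small compared with the constants already fixed. Since $e_0=\bar u$, the result is
$$
\|G(\tau)\|\le m_4(\tau)+\tfrac12\eta_0+C_{\eta_0,K,A}\big(\delta_0+\|\mathcal T^3\bar u\|_{L^\infty}\big).
$$
By (2.6) and $|DW|\le C\langle v\rangle W$, we have $|Du|\le C_K(1+|a'|)\langle v\rangle$. Also $\iint u\mu\le C\|G\|_{L^1}$. Proposition 8 and Lemma 7 therefore make the last term at most $\eta_0/2$ when $\varepsilon_A$ is small. This proves (4.1) on $[0,\tau_*]$ with $A_*=A_4$, which depends only on $A$.

Now let $C_M$ be a bound for $\|M\|$, and take $K_0=A_*+1+C_M$ and $K=C_1K_0+C_M$. Suppose (4.1) holds up to time $\tau_0$; it does for $\tau_0=0$. Lemma 6 extends the solution by the fixed time $c_{K_0}$, with $u\le K$. Then (4.1) holds on the longer interval. Induction completes the proof. ∎

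## 5. Decay and proof of Theorem 1

### 5.1 The limiting Maxwellian

The function $a$ has a limit at $T$. By (2.4), so does $\iint\chi F$. At time $\tau$, both differ from their limits by $O(\delta(\tau))$.

The derivative at $q=0$ of the map $q\mapsto\iint\chi(T)M_q(T)$ is the Gram matrix of the components of $\chi(T)$. This matrix is positive definite, uniformly for $|a(T)|\le\Lambda$.

Under (1.3), the vector $\iint\chi(0)(F_0-M(0))$ tends to $0$ with $\varepsilon_A$. The inverse function theorem therefore gives $q$ with $\iint\chi(T)M_q(T)=\lim_{\tau\to T}\iint\chi F$ and
$$
|q|\le C\Big|\iint\chi(0)(F_0-M(0))\Big|+C\delta_0.\tag{5.1}
$$
For this $q$,
$$
\Big|\iint\chi\,(F-M_q)(\tau)\Big|\le C\delta(\tau).\tag{5.2}
$$

### 5.2 Control of the macroscopic part

Write $|G|_j^2=\iint\langle v\rangle^jG^2\mu^{-1}$. Let $G^\perp$ be the component of $G$ orthogonal to $\mu$, $v\mu$, $|v|^2\mu$ in $L^2(\mu^{-1}dv)$. We use two classical results.

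*Grad's estimates* [Gr, CIP]. The operator $\mathcal LG=Q(\mu,G)+Q(G,\mu)$ satisfies
$$
\iint G\,\mathcal LG\,\mu^{-1}\le-c|G^\perp|_\gamma^2,\qquad|\mathcal LG|_{-\gamma}\le C|G^\perp|_\gamma.\tag{5.3}
$$

*Nečas' inequality* [N, AG]. On a bounded Lipschitz domain, for $j=0,1,2$,
$$
\|\varphi\|_{H^{-j}}\le C\big(\|\nabla\varphi\|_{H^{-j-1}}+\|\varphi\|_{H^{-j-1}}\big).\tag{5.4}
$$

**Lemma 10.** If $\delta_0$ is small enough, then on any interval $I$ of length $1$, every $G$ with $|G|_0\in L^2(I)$ and $|DG|_{-1}\in L^1(I)$ satisfies
$$
\int_I|G|_0^2\le C\Big[\int_I|G^\perp|_0^2+\Big(\int_I|DG|_{-1}\Big)^2+\int_I\Big|\iint\chi G\Big|^2\Big].
$$

*Proof.* Suppose not. After translating time, there are coefficients $a_n$ converging uniformly on $I=(0,1)$ to a constant $a$, and functions $G_n$ with $\int_I|G_n|_0^2=1$ for which the bracket tends to $0$. Write
$$
G_n=(\alpha_n+b_n\cdot v+c_n|v|^2)\mu+G_n^\perp,\qquad P_n=(\alpha_n,b_n,c_n).
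$$
The sequence $P_n$ is bounded in $L^2(I\times\Omega)$.

*Compactness.* The coefficients of the polynomial $(\partial_\tau+v\cdot\nabla_y)(\alpha+b\cdot v+c|v|^2)$ are
$$
\mathcal AP=\big(\partial_\tau\alpha,\ \ \partial_\tau b+\nabla\alpha,\ \ \nabla^{\rm s}b+\partial_\tau c\,\mathrm{Id},\ \ \nabla c\big),
$$
where $\nabla^{\rm s}$ is the symmetric gradient in $y$.

Take the velocity moments of $DG_n$ of order at most three. This expresses $\mathcal AP_n$ as a linear combination of first derivatives of moments of $G_n^\perp$, moments of $DG_n$, and force terms. The first two kinds tend to $0$ in $H^{-1}(I\times\Omega)$, since $L^1(I;L^2)\subset H^{-1}$. The force terms are bounded in $L^2$. So $P_n$ and $\mathcal AP_n$ are both precompact in $H^{-1}$.

Every third space-time derivative of $P$ is a linear combination of second derivatives of $\mathcal AP$. To see this, compute modulo $\mathcal AP$ and its derivatives.

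- We have $\nabla c\equiv0$. Hence $\nabla^2b\equiv0$, because $\partial_j\partial_kb_i=\partial_j(\nabla^{\rm s}b)_{ik}+\partial_k(\nabla^{\rm s}b)_{ij}-\partial_i(\nabla^{\rm s}b)_{jk}$.
- We have $\partial_\tau\alpha\equiv0$. Hence $\partial_\tau^2b\equiv0$.
- Finally, $\partial_\tau^3c\equiv-\partial_\tau^2\partial_1b_1\equiv0$ and $\nabla^3\alpha\equiv-\partial_\tau\nabla^2b\equiv0$.

Three applications of (5.4) on $I\times\Omega$ give
$$\|P\|_{L^2}\le C(\|\mathcal AP\|_{H^{-1}}+\|P\|_{H^{-1}}).$$
A subsequence of $G_n$ therefore converges strongly to some $G\ne0$. The limit has $G^\perp=0$ and $\iint\chi G=0$, and it satisfies (2.3) with $DG=0$ in the sense of distributions.

*The limit vanishes.* With new coefficients, write $G=(\alpha+b\cdot v+cE)M$. Comparing powers of $v$ in $DG=0$ gives
$$
\nabla c=0,\qquad\nabla^{\rm s}b=-\tfrac12\dot c\,\mathrm{Id},\qquad\partial_\tau b+\nabla\alpha=0,\qquad\partial_\tau\alpha=a\,y\cdot b .
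$$
Thus $b=-\frac12\dot c(\tau)y+\omega(\tau)\times y+b_0(\tau)$.

In (2.3), take test functions independent of $v$ and concentrating at the wall. This gives $b\cdot y=0$ for $|y|=1$, so $\dot c=0$ and $b_0=0$. The curl of the third equation gives $\dot\omega=0$. The last two equations then show that $\alpha$ is constant.

Hence $G$ is $M$ times a constant linear combination of the components of $\chi$. Since $\iint\chi G=0$, we get $G=0$, a contradiction. ∎

### 5.3 Decay near the Maxwellian

**Proposition 11.** There are $\eta_0,\lambda,C>0$ with the following property. Let $F$ be a global solution with $\sup_\tau\|F-M\|\le2\eta_0$. Assume (5.2) and $|q|+\delta_0\le\eta_0$. Then $G=F-M_q$ satisfies
$$
e^{\lambda\sigma(\tau)}\|G(\tau)\|\le C\Delta(\tau),\qquad\Delta(\tau):=\|G(0)\|+\sup_{s\le\tau}e^{\lambda\sigma(s)}\delta(s).
$$

*Proof.* Since $|a'|=-\delta'$, an integration by parts gives the first of the following bounds. The second is immediate.
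$$
\int_0^\tau e^{2\lambda\sigma}|a'|\le3e^{\lambda\sigma(\tau)}\Delta(\tau),\qquad\int_0^\tau\kappa e^{4\lambda\sigma}\delta^2\le\frac{e^{2\lambda\sigma(\tau)}}{2\lambda}\Delta(\tau)^2.\tag{5.5}
$$

**The $L^2$ estimate.** Let $X^2=\iint G^2/M\asymp|G|_0^2$. Since $\beta>3/2$, we have $X\le C\|G\|\le C$ and $|S|_0\le C$. For $\eta_0$ small, $\nu[F]\ge c\langle v\rangle^\gamma$. Multiplying (2.6) by $G/M$ and integrating along trajectories shows that $|G|_\gamma^2$ is locally integrable in time. This justifies the computations below.

Rewrite (2.6) as
$$
DG=\kappa\big(e^{-a|y|^2/2}\mathcal LG+\mathcal N\big)-DM_q,
$$
where
$$
\mathcal N=Q_+(F-M,G)+Q_+(G,M_q-M)-G\nu[F-M]-(M_q-M)\nu[G].
$$
Lemma 5(c) and direct bounds on the two loss terms give
$$
|\mathcal N|_{-\gamma}\le C\eta_0|G|_\gamma\le C\eta_0(|G^\perp|_\gamma+X).
$$
By (5.3), for $\eta_0$ small,
$$
(X^2)'\le-c\kappa|G^\perp|_\gamma^2+C\eta_0\kappa X^2+C|a'|X,\tag{5.6}
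$$
and
$$|DG|_{-1}\le C(|G^\perp|_\gamma+\eta_0X+|a'|).$$

From (5.6), $X(\tau)\le C(X(s)+\delta(s))$ for $0\le\tau-s\le1$. Combine this with Lemma 10 and (5.2), absorbing the term $C\eta_0^2\int X^2$. We obtain
$$
X(\tau)^2\le C\int_{\tau-1}^\tau|G^\perp|_\gamma^2+C\delta(\tau-1)^2\qquad(1\le\tau<T).
$$
Let $w=e^{4\lambda\sigma}$ with $\lambda\le\lambda_0$. Since $\kappa$ is nonincreasing, $(\kappa w)(\tau)\le e^4(\kappa w)(s)$ for $0\le\tau-s\le1$. Therefore, for all $\tau<T$,
$$
\int_0^\tau\kappa wX^2\le C(X(0)+\delta_0)^2+C\int_0^\tau\kappa w\big(|G^\perp|_\gamma^2+\delta^2\big),
$$
with $C$ independent of $\lambda$ and $\eta_0$.

Multiply (5.6) by $w$ and integrate. The last inequality controls the resulting term $C(\eta_0+\lambda)\int\kappa wX^2$. Fix $\eta_0$ and $\lambda$ so small that its $G^\perp$ part is absorbed by the dissipation. Then
$$
(wX^2)(\tau)\le C(X(0)+\delta_0)^2+C\int_0^\tau\kappa w\delta^2+C\Big(\sup_{[0,\tau]}e^{2\lambda\sigma}X\Big)\int_0^\tau e^{2\lambda\sigma}|a'| .
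$$
Taking the supremum in time and using (5.5) gives $\sup_{[0,\tau]}e^{2\lambda\sigma}X\le Ce^{\lambda\sigma(\tau)}\Delta(\tau)$. In particular,
$$
e^{\lambda\sigma(\tau)}X(\tau)\le C\Delta(\tau).\tag{5.7}
$$

**The $L^\infty$ estimate.** Fix $\tau_*<T$. On $[0,\tau_*]$ put $U=e^{\lambda\sigma}W|G|$ and $\Delta_*=\Delta(\tau_*)$. By (2.7), $\nu[F]\ge2\lambda_0$. Integrating (2.6) along trajectories, and using Lemma 5(b) and (5.5), we get for every $\eta>0$
$$
U(\tau,y,v)\le C\Delta_*+\eta\|U\|_{L^\infty}+C_\eta\int_0^\tau k(\tau,s)\bar U(s,Y(s))\,ds .
$$
Averaging in $v$ gives $\bar U\le C\Delta_*+\eta\|U\|_{L^\infty}+C_\eta\mathcal T\bar U$. Substitute this three times, with successively smaller $\eta$:
$$
\|U\|_{L^\infty}\le C\Delta_*+\tfrac14\|U\|_{L^\infty}+C\|\mathcal T^3\bar U\|_{L^\infty}.
$$
By (2.6), $|DU|\le\psi\langle v\rangle$ with $\psi=C(\|U\|_{L^\infty}+e^{\lambda\sigma}|a'|)$. Thus $\int_I\psi\le C(\|U\|_{L^\infty}+\Delta_*)$ whenever $|I|\le1$. By (5.7), $\iint U\mu\le C\Delta_*$.

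Apply Proposition 8 with a small fixed $\eta$, decreasing $\eta_0$ so that $\eta_0\le\delta_\eta$. It gives $\|U\|_{L^\infty}\le C\Delta_*+\frac12\|U\|_{L^\infty}$, which proves the proposition. ∎

### 5.4 Proof of Theorem 1

Take $\eta_0$ from Proposition 11, and small enough that $\|F-M\|\le2\eta_0$ implies $\int F\,dv\ge\frac12e^{-\Lambda/2}$. Choose $\varepsilon_A$ so that Proposition 9 applies and $|q|+\delta_0\le\eta_0$. Existence and uniqueness follow, and (5.1) gives the assertions about $q$.

By (4.1), $\|F-M\|\le2\eta_0$ as soon as $\sigma\ge\sigma_A:=\lambda_0^{-1}\log(A_*/\eta_0)$. While $\sigma\le\sigma_A$, equation (2.6), the sign $\nu[F]\ge0$ and Lemma 5 give
$$
\|G(\tau)\|\le C(\|G(0)\|+\delta_0)+C_A\int_0^\tau\kappa\|G\|,\qquad G=F-M_q.
$$
By Gronwall's lemma and (5.1), $\|G\|\le C_A(\|F_0-M(0)\|+\delta_0)$ on this range. This implies (1.4) there, since the supremum in (1.4) includes $s=0$.

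If $\sigma(\tau_1)=\sigma_A$ for some $\tau_1<T$, apply Proposition 11 with initial time $\tau_1$. This proves (1.4) at all later times.

Since $R^3\rho=\int F\,dv$, estimate (4.1) gives the upper density bound, and the lower bound for $\sigma\ge\sigma_A$. For small data, (1.4) with $A=1$ gives
$$
\sup_\tau\|F-M\|\le C(\|F_0-M(0)\|+\delta_0),\tag{5.8}
$$
so the lower bound holds at all times. ∎

## 6. The thresholds

### Proof of Theorem 2

If $\sigma_\infty=\infty$, the right side of (1.4) tends to $0$, because $\delta(s)\to0$ as $s\to T$.

Let $\sigma_\infty<\infty$. We have $|DF|\le C_A\kappa\langle v\rangle/W$. By (2.2), the limit
$$F_+(\tau,y,v)=\lim_{s\to T}F(s,Z(s;\tau,y,v))$$
exists and satisfies the stated estimate.

Now let $F_1,F_2$ be any two distinct solutions with $\sup_\tau\|F_i\|<\infty$. In this paragraph, constants depend on these bounds. Put $d=\|F_1-F_2\|_{L^1}$; by uniqueness, $d(0)>0$. For every $N\ge1$,
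$$
|d'|\le\kappa\|Q(F_1,F_1)-Q(F_2,F_2)\|_{L^1}\le C\kappa\iint\langle v\rangle|F_1-F_2|\le C\kappa\big(Nd+e^{-N^2/8}\big).
$$
Fix $K\ge e\sup d$ and take $N^2=8\log(K/d)$. As long as $d>0$, this gives
$$
\Big|\frac d{d\tau}\sqrt{\log(K/d)}\Big|\le C\kappa .
$$
Since $\int_0^T\kappa<\infty$, the function $d$ stays bounded away from zero.

Finally, suppose that $a$ is constant and $F-M_q\to0$ in $L^1$ for some $q$. Then $M_q\le C/W$, and $M_q$ is a stationary solution. So $F=M_q$. ∎

### Proof of Theorem 3

Identity (2.3) is local in time, so it holds without (2.1). Let
$$
\phi=(1-|y|^2)^2,\qquad J=\iint|y|^2(1-|y|^2)F,\qquad\mathcal K=\iint|v|^2F.
$$
The functions $\phi$ and $v\cdot\nabla\phi$ are collision invariants and vanish at the wall. Hence
$$
\frac d{d\tau}\iint\phi F=\iint v\cdot\nabla\phi\,F,\qquad
\frac d{d\tau}\iint v\cdot\nabla\phi\,F=\iint\nabla^2\phi(v,v)F+4aJ.\tag{6.1}
$$
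Put $\theta=T-\tau$ and $\zeta=\theta^2a$. Then
$$
D(\theta^2|v|^2+\zeta|y|^2)=-2\theta|v|^2+\zeta'|y|^2 .
$$
Since $\zeta$ has bounded variation and mass is conserved, (2.3) gives
$$
\sup_\tau\theta^2\mathcal K<\infty,\qquad\int_0^T\theta\mathcal K\,d\tau<\infty .
$$
By (6.1),
$$
\frac d{d\tau}\iint(\phi+\theta\,v\cdot\nabla\phi)F=\theta\iint\nabla^2\phi(v,v)F+\frac{4\zeta}\theta J .
$$
The integral on the left is bounded, by Cauchy–Schwarz. The first term on the right is integrable in time. Since $J\ge0$ and $\zeta$ has a nonzero limit, it follows that $\int_0^TJ\,\theta^{-1}d\tau<\infty$. Hence $J(\tau_n)\to0$ along some sequence $\tau_n\to T$.

Now
$$J=\int_\Omega|y|^2(1-|y|^2)\,R^3\rho(t,Ry)\,dy,$$
while $\int_\Omega R^3\rho(t,Ry)\,dy$ is a positive constant. Along $\tau_n$, all the mass therefore concentrates near the null set $\{0\}\cup\partial\Omega$. Both conclusions follow. ∎

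### Proof of Corollary 4

Here $R'(0)=0$, so $F_0=f_0$. Direct computation gives
$$
a=ph^2\big(1+(p-1)h^2t^2\big)(1+h^2t^2)^{2p-2}.
$$
If $p\le1/2$ or $p=1$, then $\sup|a|+\delta_0\le Ch^2$ and $\|M-\mu\|\le Ch^2$. Theorem 1 and (5.8) give global existence and the density estimate. Moreover, $\sigma_\infty=\infty$ exactly when $p(3+\gamma)\le1$. With Theorem 2, this proves (b).

In case (a), we have $|a|+\delta\le Ch^2(1+ht)^{4p-2}$ and $d\sigma/dt\ge(1+ht)^{-1}$. Regard $\sigma$ as a function of $t$. If $h\le\lambda/2$ and $t'\le t$, then
$$
e^{-\lambda(\sigma(t)-\sigma(t'))}\le\Big(\frac{1+ht'}{1+ht}\Big)^2 .
$$
The decay estimate follows from (1.4) and $\|M_q-\mathcal M\|\le C|a|$.

For optimality, note that $\mathcal M$ satisfies (6.1) with $a=0$. Subtracting the two identities and integrating in time,
$$
\Big|\int_\tau^{\tau+1}aJ\Big|\le C\sup_{[\tau,\tau+1]}\|F-\mathcal M\| .
$$
The density estimate gives $J\ge c>0$. For $p>0$, $h$ fixed and $t\to\infty$, we have $-a\asymp t^{4p-2}\asymp\tau^{-2}$. This proves the last claim of (a).

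In case (c), $p>1/2$ and $p\ne1$, so $T<\infty$. For large $t$, both $t^{2p-1}(T-\tau)$ and $t^{2-4p}a$ are convergent power series in $t^{-2}$. Hence $(T-\tau)^2a$ has bounded variation. Its limit is $p(p-1)/(2p-1)^2\ne0$, and Theorem 3 applies. ∎
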